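# Testing noisy linear functions for sparsity with subexponentially many samples

Claude

*Autonomous unpublished manuscript*

## Abstract

An algorithm receives pairs $(x,\,w\cdot x+\text{noise})$, where $w\in\mathbb R^n$ is unknown and the coordinates of $x$ are independent copies of a known non-Gaussian variable $X$. How many pairs does it need to approximate, within $\pm\epsilon$, the distance from $w$ to $k$-sparsity? Chen, De and Servedio proved that the answer is independent of $n$. For bounded $X$ their bound is a tower of height $O(k)$, and they asked whether exponential dependence on $k$ is necessary for the simplest distributions.

We show that it is not. For every sub-Gaussian, non-Gaussian $X$ and every known noise distribution, $\exp(O((k/\epsilon^2)^{\gamma}))$ samples suffice, where $\gamma=\gamma(X)<1$. For finitely supported $X$, any $\gamma>1/3$ works. For $X$ uniform on $\{-1,1\}$ or on an interval, with Gaussian noise and $\epsilon\ge1/k$, the dimension-free sample complexity is $\exp(\Theta((k/\epsilon^2)^{1/3}))$. We also show that no single $\gamma<1$ works for all sub-Gaussian $X$.

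## 1 Introduction

Suppose that $x$ is uniform on $\{-1,1\}^n$ and that we observe it together with $y=w\cdot x+\eta$, where $w$ is an unknown unit vector and $\eta$ is Gaussian noise. Recovering $w$ takes $\Theta(n)$ samples in general, and about $k\log n$ samples if $w$ is known to be $k$-sparse [CRT06]. Chen, De and Servedio [CDS20] discovered that *deciding* whether $w$ is close to $k$-sparse takes a number of samples that does not grow with $n$ at all.

Their general algorithm estimates the $k$ largest weights one at a time, and each weight costs another exponentiation. How does the sample complexity really depend on $k$? In the example above, we show that it is $\exp(\Theta(k^{1/3}))$.

### 1.1 The problem we consider

We use the model of [CDS20]. The algorithm knows a real random variable $X$ of variance one, a noise variable $\eta$, and a bound $C\ge1$. It receives independent samples $(x,y)$ with $x\sim X^n$ and $y=w\cdot x+\eta$, where $\eta$ is independent of $x$ and $1/C\le\|w\|_2\le C$.

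Let $\operatorname{tail}_k(w)$ be the $\ell_2$ norm of $w$ after its $k$ largest-magnitude coordinates are deleted, and let
$$\operatorname{dist}_k(w)=\operatorname{tail}_k(w)/\|w\|_2 .$$
An *$\epsilon$-tester* distinguishes $\operatorname{dist}_k(w)=0$ from $\operatorname{dist}_k(w)\ge\epsilon$. An *$\epsilon$-estimator* outputs $\operatorname{dist}_k(w)$ within $\pm\epsilon$. Both must succeed with probability $9/10$. An estimator yields a tolerant tester [PRR06] for any two thresholds more than $2\epsilon$ apart.

Throughout, $k\ge1$, $0<\epsilon\le1/2$, and
$$K:=k/\epsilon^2 .$$
We write $\varphi_X,\varphi_\eta$ for characteristic functions. We fix $t_\eta\in(0,1/2]$ such that $|\varphi_\eta|\ge1/2$ on $[-t_\eta,t_\eta]$. Every distribution has such a number.

### 1.2 Our algorithmic results

The main theorem of [CDS20] gives an estimator when $X$ is non-Gaussian and both $X$ and $\eta$ have all moments. Its explicit bound, for bounded $X$, is a tower of height $O(k)$. Our main result makes this subexponential and needs no assumption on the noise distribution.

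**Theorem 1 (Main result).** *Let $X$ be non-Gaussian with $\mathbf E e^{aX^2}<\infty$ for some $a>0$, and let $\eta$ be arbitrary. There is $\gamma=\gamma(X)<1$ and an $\epsilon$-estimator that uses $\exp(O(K^\gamma))$ samples, for every $n$. Moreover:*

1. *If $X$ is supported in $[-B,B]$, one can take $\gamma=1-1/(48B^2)$, and the hidden constant depends only on $B$, $C$ and $t_\eta$.*
2. *If $X$ has finite support, one can take any $\gamma>1/3$.*

The same algorithm handles every $X$ allowed in [CDS20]. Let $\kappa_\ell$ and $\mu_\ell$ denote the cumulants and central moments of $X$.

**Theorem 2 (Arbitrary $X$ with finite moments).** *Let $X$ have all moments, let $\eta$ be arbitrary, and let $\alpha>0$. There is $a=a(\alpha,C)$ with the following property. If at least $aK^{1+\alpha}$ of $\kappa_4,\kappa_6,\dots,\kappa_{2D}$ have magnitude at least $\tau\in(0,1]$, then there is an $\epsilon$-estimator that uses $\operatorname{poly}(D^D,\mu_{4D},1/\tau,t_\eta^{-D})$ samples.*

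Suitable $D$ and $\tau$ exist whenever $X$ is non-Gaussian (see Section 3). By contrast, the cumulant orders in the general algorithm of [CDS20] form a tower even when no even cumulant vanishes.

For the two distributions singled out in the open question of [CDS20], we reach the exponent $1/3$ exactly.

**Theorem 3 (Uniform distributions).** *Let $X$ be uniform on $\{-1,1\}$ or on an interval. Suppose $|\varphi_\eta(t)|\ge e^{-\sigma^2t^2}$ for some $\sigma$ and all $t$, as holds for Gaussian noise. Then there is an $\epsilon$-estimator that uses $\exp(O(K^{1/3}))$ samples.*

### 1.3 Lower bounds: optimality of the exponents

Our lower bounds hold for non-tolerant testers, even when $w$ is promised to be a unit vector.

**Theorem 4 (The exponent is at least $1/3$).** *Suppose $\mathbf Ee^{a|X|}<\infty$ for some $a>0$, and let $\eta=N(0,\sigma^2)$ with $\sigma>0$. For all large $k$, all $1/k\le\epsilon\le1/7$, and all $n$ large enough in terms of these parameters, every $\epsilon$-tester needs $\exp(\Omega(K^{1/3}))$ samples.*

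Thus Theorem 3 is tight up to the constant in the exponent, and the number $1/3$ in Theorem 1(2) is optimal.

**Theorem 5 (The exponent can approach $1$).** *For each integer $L\ge2$ there are a sub-Gaussian, non-Gaussian $X$ and an $\epsilon>0$ for which, under noise $N(0,1)$, the dimension-free sample complexity of $\epsilon$-testing is $\exp(k^{L/(L+2)+o(1)})$.*

### 1.4 Related work

The closest work is [CDS20]. We take from it the model and the idea that cumulants of the label reveal power sums of $w$. That paper also gives a non-tolerant tester with roughly $(k/\epsilon)^{O(k)}$ samples when the first $k+1$ even cumulants are nonzero. This bound remains better than ours for non-tolerant testing when $\epsilon$ is far below $1/k$.

Bao, De, Nadimpalli, Servedio and White [BDNSW25] extend dimension-free testing to low-degree polynomials over finitely supported $X$. Their explicit bound, of the form $\exp(\operatorname{poly}(k/\epsilon))$, distinguishes $k$-sparse from far from $T$-sparse for a larger value $T$. Arora et al. [ABJS26] test sparsity over the reals with query access.

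A second strand is Marcinkiewicz's theorem [Mar39] and its quantitative forms [MS19, EF21, DGTT21], which deduce closeness to a Gaussian from zero-free regions. We instead use the zeros to locate large cumulants.

Finally, comparing multisets through their power sums is a familiar method [DP15, KV17], and so is building lower bounds by Chebyshev moment matching [WY19]. We credit other classical tools where they are used.

## 2 Our techniques and an overview of the proofs

### 2.1 Why the exponent is one third

Roughly $e^d$ labels reveal the first $d$ even power sums of $w$. For general measures on $[-1,1]$, this many moments resolve distances of only about $1/d$. But a vector of norm at most one is a measure with *integer* masses, and at most $d$ of its coordinates exceed $d^{-1/2}$. These can be pinned down almost exactly. The others lie in an interval of length $O(d^{-1/2})$, where $d$ moments resolve distances of about $d^{-3/2}$. That resolution determines $\operatorname{tail}_k(w)$ within about $\sqrt k\,d^{-3/2}$, which suggests $d\approx K^{1/3}$.

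The proof makes this precise with a contour integral involving $\prod_i(1-w_i^2z^2)$, followed by a smoothing argument.

### 2.2 Missing cumulants

If $\kappa_{2j}=0$, the $2j$-th power sum is invisible. We control it through the visible ones, using Müntz polynomials that vanish at all the large coordinates. If a fraction $\rho$ of the even cumulants is usable, the resulting exponent is $1/(1+2\rho)$.

We then prove that the usable cumulants of a sub-Gaussian variable have bounded gaps. For support in $[-B,B]$ the gaps are eventually $O(B^2)$. In [CDS20], the gap after order $\ell$ was bounded by $(4B)^{O(\ell)}$.

### 2.3 Our lower bound techniques

We start from a signed measure on Chebyshev nodes that annihilates low-degree polynomials. We round its weights to integers and repair the moments exactly with $O(d)$ extra points. The positive and negative parts then give one sparse vector and one far-from-sparse vector.

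### 2.4 Directions for future work

We do not know whether every bounded $X$ has exponent $1/3$. Also, our results concern samples only. The algorithm contains a search step, and we do not claim that it runs in time polynomial in the sample size.

### 2.5 Notational conventions

Norms of vectors are $\ell_2$ norms. For real sequences $u,v$ of norm at most one, put
$$\Delta_j=\sum_iu_i^{2j}-\sum_iv_i^{2j},\qquad P_u(t)=\prod_i|\varphi_X(u_it)|^2,$$
$$F_u(z)=\prod_i(1-u_i^2z^2),\qquad G_u(\xi)=\sum_i(1-\cos\xi u_i).$$

## 3 Preliminaries: cumulants, polynomials and zeros

Let $\tilde X=X-X'$, where $X'$ is an independent copy of $X$. Its characteristic function is $|\varphi_X|^2$, and its cumulant of order $2j$ is $2\kappa_{2j}$. Marcinkiewicz's theorem says that a variable with all moments and only finitely many nonzero cumulants is Gaussian. By Cramér's theorem, $\tilde X$ is Gaussian only if $X$ is. Hence a non-Gaussian $X$ has infinitely many nonzero even cumulants.

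The function $P_u$ is the characteristic function of a symmetric variable of variance $2\|u\|^2\le2$. So it is $2$-Lipschitz and $P_u(t)\ge1-t^2$.

**Fact 6.**

* *(Bernstein.) A polynomial of degree $\ell$ bounded by $1$ on $[-1,1]$ is bounded by $3^\ell$ on the unit disc. Hence its coefficients are at most $3^\ell$ in magnitude.*
* *(Descartes.) A nonzero real combination of $r$ monomials has at most $r-1$ positive zeros, counted with multiplicity.*
* *(Jensen.) An entire $f$ with $f(0)\ne0$ has at most $\log(\max_{|z|=er}|f(z)|/|f(0)|)$ zeros in $|z|\le r$.*

**Fact 7 (Turán's first main theorem [Tur53]).** *If $z_1,\dots,z_\ell\in\mathbb C$ have modulus at least $1$ and $m\ge0$ is an integer, then some integer $j\in[m+1,m+\ell]$ satisfies $|\sum_iz_i^j|\ge\ell\,(\ell/(2e(m+\ell)))^\ell$.*

## 4 Estimating the weight vector's power sums from the labels

We first divide all labels by $C$. From now on $C^{-2}\le\|w\|\le1$, and $\eta$ denotes the rescaled noise. The value $t_\eta$ and the hypothesis of Theorem 3 remain valid. All our upper bounds use the following algorithm, with parameters $T>0$ and $\delta\in(0,1)$.

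1. Draw $m$ labels $y^{(1)},\dots,y^{(m)}$. For each $t\in\delta\mathbb Z\cap[-T,T]$, compute
$$\widehat P(t)=\Big|\frac1m\sum_le^{ity^{(l)}}\Big|^2\Big/|\varphi_\eta(t)|^2 .$$
2. Find $v\in\mathbb R^n$ with $C^{-2}\le\|v\|\le1$ and $|P_v(t)-\widehat P(t)|\le\delta$ at all these points.
3. Output $\operatorname{dist}_k(v)$, or $0$ if no such $v$ exists.

**Claim 8.** *Let $\beta=\min_{|t|\le T}|\varphi_\eta(t)|$. With $m=O(\beta^{-4}\delta^{-2}\log(2+T/\delta))$ samples, with probability $9/10$ the algorithm finds a $v$ with $|P_v-P_w|\le6\delta$ on $[-T,T]$.*

*Proof.* We have $|\mathbf Ee^{ity}|^2=P_w(t)|\varphi_\eta(t)|^2$. By Hoeffding's inequality and a union bound, with probability $9/10$ we have $|\widehat P-P_w|\le\delta$ on the grid. Then $w$ is feasible in Step 2, and every feasible $v$ has $|P_v-P_w|\le2\delta$ on the grid. The Lipschitz bound finishes the proof. ∎

We condition on this event. It remains to choose $T$ and $\delta$ so that
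$$|\operatorname{tail}_k(w)-\operatorname{tail}_k(v)|\le\frac{\epsilon}{2C^4}\quad\text{and}\quad\big|\|w\|^2-\|v\|^2\big|\le\frac{\epsilon}{2C^4}.\tag{1}$$
Since both norms are at least $C^{-2}$, (1) implies $|\operatorname{dist}_k(w)-\operatorname{dist}_k(v)|\le\epsilon$.

**Lemma 9.** *Let $D\ge2$, $T\le1/2$ and $0<\delta\le T^{4D}$. If $|P_u-P_v|\le6\delta$ on $[-T,T]$, then*
$$|\kappa_{2j}\Delta_j|\le D^{O(D)}\mu_{4D}\sqrt\delta\qquad(1\le j\le D).$$

*Proof.* Put $\ell=4D$ and $\psi=\log|\varphi_X|^2$. Faà di Bruno's formula writes $\psi^{(\ell)}$ as a sum over at most $\ell^\ell$ set partitions. On $[-1/2,1/2]$ we have $|\varphi_X|^2\ge3/4$, so each term is at most $\ell!\,2^\ell\,\mathbf E\tilde X^\ell$ in magnitude. Hence $|\psi^{(\ell)}|/\ell!\le(4\ell)^\ell\mu_\ell$ there.

Let $\Psi=\log P_u-\log P_v=\sum_i\psi(u_i\,\cdot)-\sum_i\psi(v_i\,\cdot)$. On $[-T,T]$ we have $|\Psi|\le8\delta$ and $|\Psi^{(\ell)}|/\ell!\le2(4\ell)^\ell\mu_\ell$.

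Take $h=\delta^{1/\ell}\le T$. The Taylor polynomial of $\Psi$ of degree $\ell-1$ is at most $D^{O(D)}\mu_\ell\delta$ in magnitude on $[-h,h]$. Its coefficient of $t^{2j}$ is $2(-1)^j\kappa_{2j}\Delta_j/(2j)!$. Now apply Bernstein's bound and use $h^{-2j}\le\delta^{-1/2}$. ∎

## 5 General testing algorithm: Proofs of Theorems 1 and 2

**Definition 10.** Let $0<\rho\le1$ and let $A\ge2$ be an integer. Call $j$ *good* if $|\kappa_{2j}|\ge j^{-Aj}$. We say $X$ is *$\rho$-rich with parameter $A$* if:

* $\mu_{2j}\le j^{Aj}$ for all $j\ge2$; and
* every block of $A$ consecutive integers, all at least $A$, contains at least $\rho A$ good integers.

**Theorem 11 (Detailed statement of the main result).** *If $X$ is $\rho$-rich with parameter $A$, then for every $\eta$ and every $\gamma>1/(1+2\rho)$ there is an $\epsilon$-estimator that uses $\exp(O(K^\gamma))$ samples. The hidden constant depends only on $\gamma,\rho,A,C,t_\eta$.*

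Theorem 1 follows from this and the richness results of Section 6. The proof uses two statements about real sequences $u,v$ of norm at most one.

**Proposition 12 (Power sums determine tails).** *Let $\alpha\in(0,1)$, $\Xi\ge1$ and $d=\lceil20\,\Xi^{2/3}\rceil$. Suppose*
$$|\Delta_1|\le\Xi^{-2}\quad\text{and}\quad|\Delta_j|\le3\Big(\frac{j}{100\,\Xi}\Big)^{2j-2}\quad(2\le j\le d).\tag{2}$$
*Then $|\operatorname{tail}_k(u)-\operatorname{tail}_k(v)|=O_\alpha(\sqrt k\,\Xi^{\alpha-1})$ for every $k\ge1$.*

**Lemma 13 (Missing power sums).** *Let $0<x_1\le1$, and let $2\le j<\lambda_1<\dots<\lambda_{M+M'}\le D$ be integers, where $M\ge0$ and $M'\ge2/x_1$. Then*
$$|\Delta_j|\le2x_1^{j-1}\prod_{l\le M}\frac{\lambda_l-j}{\lambda_l+j-2}+D\,(9/x_1)^D\max_l|\Delta_{\lambda_l}|.$$

We defer their proofs to Sections 5.1–5.4 and first derive the theorems.

*Proof of Theorem 11.* Fix $\alpha>0$ with $1/((1+2\rho)(1-\alpha))<\gamma$. Take $\Xi$ to be a large constant times $K^{1/(2-2\alpha)}$. By Proposition 12, it suffices to establish (2) for the pair $w,v$, since (1) then follows.

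Let $D=2\lceil a\,\Xi^{2/(1+2\rho)}\rceil$, where $a$ is a large constant depending on $\rho$ and $A$. Then $d\le D/2$, and $(D/2,D]$ contains at least $\rho D/4$ good integers.

Fix $2\le j\le d$. Apply Lemma 13 with $x_1=8/(\rho D)$. The first $M$ exponents are the good integers in $(j,D/2]$, and the other $M'$ are the good integers in $(D/2,D]$. Splitting $(\max(j,A),D/2]$ into blocks of length $A$ and comparing with an integral gives
$$\sum_{l\le M}\frac1{\lambda_l+j}\ge\rho\log\frac Dj-O_A(1).$$
Each factor of the product in the lemma is at most $\exp(-(2j-2)/(\lambda_l+j))$. So, for $a$ large enough, the lemma's first term is at most
$$2\big(O_{A,\rho}(1)\,j^{2\rho}D^{-1-2\rho}\big)^{j-1}\le2\big(j/(100\,\Xi)\big)^{2j-2}.$$

Run the algorithm with $T=t_\eta$ and $\delta=t_\eta^{4D}D^{-a'D}$, for a large constant $a'$. Note that $\Xi\le D^{3/2}$ and $\kappa_2=1$. By Lemma 9 and Definition 10, the lemma's second term is at most $(100\,\Xi)^{-2d}$, and $|\Delta_1|\le\Xi^{-2}$. This proves (2). By Claim 8, the sample size is $D^{O(D)}=\exp(O(K^\gamma))$. ∎

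*Proof of Theorem 2.* Apply Proposition 12 with $\alpha/(1+\alpha)$ in place of $\alpha$, and with $\Xi^2$ a large constant times $K^{1+\alpha}$. Let $x_1=(50\,\Xi)^{-2}$. For $a$ large, at least $2/x_1$ indices $\lambda\in(d,D]$ have $|\kappa_{2\lambda}|\ge\tau$. In particular $D\ge\Xi^2$.

Apply Lemma 13 with $M=0$ and these indices. Its first term is at most $2(j/(100\,\Xi))^{2j-2}$. Take $T=t_\eta$ and $\delta=t_\eta^{4D}D^{-a'D}(\tau/\mu_{4D})^2$, with $a'$ large. Then Lemma 9 gives (2) as before, and Claim 8 gives the sample bound. ∎

### 5.1 From products to cosine sums

The next lemma converts information in a disc of radius $R$ into information at frequencies up to $R^3$. This is the source of the exponent $1/3$.

**Lemma 14.** *Let $R\ge1$ and $Q(z)=\sum_{j=1}^dq_jz^{2j}/j$. Suppose $|F_u(z)e^{Q(z)}-F_v(z)|\le e^{-7R^2}$ for $|z|\le R$. Then for real $|\xi|\le R^3$,*
$$\Big|G_u(\xi)-G_v(\xi)-\sum_{j=1}^d\frac{(-1)^{j-1}q_j\xi^{2j}}{(2j)!}\Big|\le6\xi^2e^{-2R^2}.$$

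*Proof.* Let $\Omega$ be the complement, in the Riemann sphere, of the rectangle $\{|\operatorname{Re}\zeta|<2,\ |\operatorname{Im}\zeta|<1/R\}$. Every $\zeta\in\Omega$ is at distance at least $1/R$ from $[-1,1]$. We claim that
$$|1-a^2/\zeta^2|\ge e^{-4a^2R^2}\qquad(a\in[-1,1],\ \zeta\in\Omega).$$
If $|a|R\le1/2$, the left side is at least $1-a^2R^2$, which suffices. Otherwise use
$$|1\pm a/\zeta|\ge\frac{|\zeta\pm a|}{|\zeta\pm a|+|a|}\ge\frac1{1+|a|R}\ge e^{-2a^2R^2}.$$
Multiplying over coordinates gives $|F_v(1/\zeta)|\ge e^{-4R^2}$ on $\Omega$.

Using principal logarithms, define
$$E(\zeta)=\sum_i\log(1-u_i^2/\zeta^2)-\sum_i\log(1-v_i^2/\zeta^2)+Q(1/\zeta).$$
This function is analytic off $[-1,1]$ and vanishes at infinity. The hypothesis gives $|e^E-1|\le e^{-3R^2}$ on the connected set $\Omega$. Therefore $|E|\le2e^{-3R^2}$ on $\Omega$.

For $|\zeta|>1$ we have $E(\zeta)=\sum_j(q_j-\Delta_j)\zeta^{-2j}/j$, where $q_j=0$ for $j>d$. Termwise integration over a large circle gives
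$$-\frac{\xi}{4\pi i}\oint\sin(\xi\zeta)E(\zeta)\,d\zeta=\sum_{j\ge1}\frac{(-1)^{j-1}(\Delta_j-q_j)\xi^{2j}}{(2j)!}.$$
The right side is the quantity to be bounded. Move the contour to the boundary of the rectangle. It has length at most $12$, and on it $|\sin\xi\zeta|\le3|\xi|e^{|\xi|/R}\le3|\xi|e^{R^2}$. The bound follows. ∎

### 5.2 From cosine sums to tails

Fix an even Schwartz probability density $J$ whose Fourier transform is supported in $[-1,1]$. (A normalized square of a suitable band-limited function will do.) Given $\Xi\ge1$, let $Z$ have density $\Xi J(\Xi\,\cdot)$. Then $\mathbf E|Z|=O(1/\Xi)$ and $\mathbf EZ^2=O(1/\Xi^2)$. For $0<s\le2$, define
$$\chi_s(x)=\Pr[|x+Z|\le s],\qquad g_s(x)=\int_0^x2r\chi_s(r)\,dr,\qquad\Gamma_s=\sum_ig_s(u_i)-\sum_ig_s(v_i).$$
The function $g_s$ is a smoothed version of $\min(x^2,s^2)$.

We have $g_s''=2\chi_s+2x\chi_s'$ and $\chi_s'(x)=\Xi J(\Xi(x+s))-\Xi J(\Xi(x-s))$. So $g_s''$ is even and has $L^1$ norm $O(1)$. Its Fourier transform $\omega_s$ is therefore $O(1)$, and it is supported in $[-\Xi,\Xi]$. Integrating the inversion formula twice gives
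$$\Gamma_s=\frac1{2\pi}\int_{-\Xi}^{\Xi}\omega_s(\xi)\,\frac{G_u(\xi)-G_v(\xi)}{\xi^2}\,d\xi.\tag{3}$$

**Lemma 15.** *Let $\epsilon_0=\sqrt k/\Xi$, and suppose $t:=\operatorname{tail}_k(u)\ge4\epsilon_0$. There is $s\le2$ with $s\,\Xi\ge\sqrt{t/\epsilon_0}$ such that*
$$t^2-\operatorname{tail}_k(v)^2\le O(\epsilon_0t)+\Gamma_s.$$

*Proof.* Let $N_u(x)=\#\{i:|u_i|>x\}$, so that $t^2=\int_0^\infty2x(N_u-k)_+\,dx$. Since $0\le\chi_s\le1$,
$$\operatorname{tail}_k(v)^2\ge\int_0^\infty2x\chi_s(N_v-k)\,dx=t^2-I_1-I_2-\Gamma_s,$$
where
$$I_1=\int_0^\infty2x(1-\chi_s)(N_u-k)_+\,dx,\qquad I_2=\int_0^\infty2x\chi_s(k-N_u)_+\,dx.$$

Let $s_*>0$ be the $(k+1)$-st largest $|u_i|$. For $x\ge0$ we have $1-\chi_s(x)\le q(x):=\Pr[|Z|>s-x]$. As $q$ is nondecreasing, so is $a\mapsto a^{-2}\int_0^a2xq(x)\,dx$. Summing over the tail coordinates, which are all at most $s_*$ in magnitude, gives the first bound below. The second holds because $N_u>k$ on $[0,s_*)$.
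$$I_1\le\frac{2t^2}{s_*}\int_0^{s_*}q(x)\,dx,\qquad I_2\le k\,\mathbf E\big((s+|Z|)^2-s_*^2\big)_+ .$$
We choose $s$ so that both are $O(\epsilon_0t)$.

*Case 1: $s_*\ge t/\sqrt k$.* Put $b=s_*\epsilon_0/t$ and $s=s_*-b$. Then $I_1\le2t^2(b+\mathbf E|Z|)/s_*=O(\epsilon_0t)$. Using $(|Z|-b)_+\le Z^2/(4b)$, we get
$$I_2\le k\,\mathbf E\big[2s_*(|Z|-b)_++Z^2\big]\le k\,\mathbf EZ^2\Big(\frac t{2\epsilon_0}+1\Big)=O(\epsilon_0t).$$
Also $s\le1$ and $s\,\Xi\ge3t/(4\epsilon_0)\ge\sqrt{t/\epsilon_0}$.

*Case 2: $s_*<t/\sqrt k$.* Put $s=s_*+b$, where $b>0$ solves $b(s_*+b)=\epsilon_0t/k$. Then $b\le t/(2\sqrt k)$, so $s\le2t/\sqrt k\le2$. Also $s^2\ge bs=\Xi^{-2}t/\epsilon_0$. Chebyshev's inequality gives $q(x)\le\mathbf EZ^2/(s-x)^2$ on $[0,s_*]$. Hence
$$I_1\le\frac{2t^2\,\mathbf EZ^2}{bs}=O(\epsilon_0t),\qquad I_2\le k\big(2bs+2s\,\mathbf E|Z|+\mathbf EZ^2\big)=O(\epsilon_0t).\qquad∎$$

### 5.3 Proof of Proposition 12

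Let $R=\Xi^{1/3}$, so that $20R^2\le d\le21R^2$, and let $Q(z)=\sum_{j\le d}\Delta_jz^{2j}/j$. On $|z|=eR$, condition (2) and $(0.21e)^2<1/3$ give
$$|Q(z)|\le e^2R^2\Big(1+\tfrac32\sum_{j\ge2}3^{1-j}\Big)\le2e^2R^2 .$$
On the same circle $|F_u|,|F_v|\le e^{e^2R^2}$, so $|F_ue^Q-F_v|\le2e^{23R^2}$ there.

Near zero, $F_u/F_v=\exp(-\sum_j\Delta_jz^{2j}/j)$. So the entire function $F_ue^Q-F_v$ vanishes to order at least $2d+2$ at zero. By the Schwarz lemma, it is at most $2e^{23R^2-2d-2}\le e^{-7R^2}$ in magnitude on $|z|\le R$. Lemma 14 and (3) now yield
$$\Gamma_s=\sum_{j=1}^d\frac{g_s^{(2j)}(0)}{(2j)!}\,\Delta_j+O\big(\Xi e^{-2R^2}\big).\tag{4}$$

By symmetry, assume $t=\operatorname{tail}_k(u)\ge\operatorname{tail}_k(v)$. If $t<4\Xi^\alpha\epsilon_0$ we are done. Otherwise take $s$ from Lemma 15, so that $s\,\Xi\ge\Xi^{\alpha/2}$.

The $j=1$ term of (4) is at most $\Xi^{-2}$ in magnitude. For $j\ge2$,
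$$|g_s^{(2j)}(0)|=2(2j-1)\,|\chi_s^{(2j-2)}(0)|\le8j\,\Xi^{2j-2}\,|J^{(2j-3)}(s\,\Xi)|.$$
Integrating by parts $p$ times in the inversion formula for $J$ gives $|J^{(r)}(x)|=O_p((r+1)^p|x|^{-p})$, uniformly in $r$. Take $p=\lceil4/\alpha\rceil$. Since $j^{2j}/(2j)!\le(e/2)^{2j}$, condition (2) shows that the terms with $j\ge2$ sum to $O_\alpha(\Xi^{-2})$.

Thus $|\Gamma_s|=O_\alpha(\Xi^{-2})=O_\alpha(\epsilon_0t)$. Dividing the inequality of Lemma 15 by $t$ gives $t-\operatorname{tail}_k(v)=O_\alpha(\epsilon_0)$. ∎

### 5.4 Proof of Lemma 13

Let $\Pi$ be the product in the statement. We construct a polynomial $f(x)=x^j-\sum_l\beta_lx^{\lambda_l}$ with two properties:

* $|f(x)|\le\Pi x$ on $[0,1]$;
* $f$ vanishes at each number $u_i^2/x_1$ or $v_i^2/x_1$ that exceeds $1$.

There are at most $2/x_1\le M'$ such numbers.

**Approximation on $[0,1]$.** This step is the classical Blaschke-product bound of Müntz approximation, associated with Newman (see [BE95]). Put $a=j-1$ and
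$$\mathcal B(z)=\prod_{l\le M}\frac{\lambda_l-1-z}{\lambda_l-1+z}.$$
Then $\mathcal B(a)=\Pi$, and $|\mathcal B|=1$ on the imaginary axis. For $0<x\le1$, the integral
$$\frac1{2\pi i}\int_{-i\infty}^{i\infty}x^z\,\frac{2a}{a^2-z^2}\,\frac{\mathcal B(a)}{\mathcal B(z)}\,dz$$
has magnitude at most $\Pi$. Closing the contour to the right shows that it equals $x^{j-1}$ plus a real combination of $x^{\lambda_1-1},\dots,x^{\lambda_M-1}$.

Now let $f$ minimize $\sup_{(0,1]}|f(x)|/x$ among polynomials of the required form that use only the first $M$ exponents. We have just shown that the minimum is at most $\Pi$.

This $f$ changes sign at $M$ points of $(0,1)$. Indeed, suppose it changed sign at only $r<M$ points. By Descartes' rule, some combination $q$ of $x^{\lambda_1},\dots,x^{\lambda_{r+1}}$ has exactly these points as its positive zeros, all simple. Choose its sign so that $qf\ge0$ on $(0,1]$. Since $f(x)/x\to0$ as $x\to0$, subtracting a small multiple of $q$ lowers the supremum, a contradiction.

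**Adding the large zeros.** Suppose $f$ uses the exponents $j,\lambda_1,\dots,\lambda_r$ and has $r$ distinct positive zeros. By Descartes' rule these are all its positive zeros, and they are simple. Let $c>1$ be a prescribed point with $f(c)\neq0$. Choose a nonzero combination $q$ of $x^{\lambda_1},\dots,x^{\lambda_{r+1}}$ with the same $r$ zeros.

The ratio $h=q/f$ is analytic and nonzero on $(0,\infty)$, and $h(0+)=0$. It is also injective. For if it took a value $b$ twice, then $q-bf$ would be a nonzero combination of $r+2$ monomials with $r+2$ positive zeros. Hence $h$ is monotone, and $0\le h/h(c)\le1$ on $(0,c]$.

Replace $f$ by
$$f-q/h(c)=f\cdot(1-h/h(c)).$$
This uses one more exponent, keeps the old zeros, adds the zero $c$, and does not increase $|f|$ on $[0,1]$. Repeating for every prescribed point completes the construction.

**Conclusion.** Bernstein's bound, applied to $f(x^2)$, gives $|\beta_l|\le9^D$. Moreover,
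$$\Big|\Delta_j-\sum_l\beta_lx_1^{j-\lambda_l}\Delta_{\lambda_l}\Big|=x_1^j\Big|\sum_if(u_i^2/x_1)-\sum_if(v_i^2/x_1)\Big|\le2x_1^{j-1}\Pi .$$
The lemma follows. ∎

## 6 Bounding the gaps between large cumulants

Let $X$ be sub-Gaussian and non-Gaussian. Its moment generating function is entire of order at most two. It has a zero, because otherwise Hadamard's factorization theorem would make it the exponential of a quadratic.

Write $\mathbf Ee^{z\tilde X}=H(z^2)$. Then $H$ is entire of order at most one and has a zero. Let $\zeta_1,\zeta_2,\dots$ be its zeros, with multiplicity, and let $r_1$ be their least modulus. Hadamard's theorem gives $\sum_\nu|\zeta_\nu|^{-2}<\infty$ and
$$\kappa_{2j}=-(2j-1)!\sum_\nu\zeta_\nu^{-j}\qquad(j\ge2).\tag{5}$$

**Theorem 16.** *There are integers $L$ and $j_0$ such that any $L$ consecutive integers beyond $j_0$ include a $j$ with $|\kappa_{2j}|\ge1$. If $X$ is supported in $[-B,B]$, then $L\le46B^2$ and $j_0$ depends only on $B$.*

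*Proof.* Let $L$ be the number of zeros of modulus at most $2r_1$. By pigeonhole, there is $r\in[r_1,2r_1]$ such that no zero has modulus in $(r,2^{1/(L+1)}r]$. Apply Fact 7 to the numbers $r/\zeta_\nu$ with $|\zeta_\nu|\le r$. Every block of $L$ consecutive integers, all at least $2$, then contains a $j$ with
$$\Big|\sum_\nu(r/\zeta_\nu)^j\Big|\ge(2e(j+L))^{-L}-2^{-(j-2)/(L+1)}\sum_{|\zeta_\nu|>r}(r/|\zeta_\nu|)^2 .$$
For large $j$, the second term is at most half of the first. Since $(2j-1)!$ outgrows $r^j(2e(j+L))^L$, formula (5) gives $|\kappa_{2j}|\ge1$.

Now suppose $|X|\le B$, so that $|H(\zeta)|\le e^{2B\sqrt{|\zeta|}}$. By Jensen's bound, at most $4B\sqrt x$ zeros have modulus at most $x$. Also $H(\zeta)=\prod_\nu(1-\zeta/\zeta_\nu)$, since its order is at most $1/2$. Therefore
$$1=H'(0)\le\sum_\nu|\zeta_\nu|^{-1}\le\int_{r_1}^\infty4Bx^{-3/2}\,dx=8B/\sqrt{r_1}.$$
So $r_1\le64B^2$ and $L\le4B\sqrt{128B^2}\le46B^2$. The same zero count gives $\sum_{|\zeta_\nu|>r}(r/|\zeta_\nu|)^2=O(B^2)$. Hence $j_0$ depends only on $B$. ∎

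The next proof adapts the equidistribution argument behind the density version of the Skolem–Mahler–Lech theorem.

**Theorem 17.** *If $X$ has finite support, then it is $\rho$-rich for every $\rho<1$.*

*Proof.* The function $\mathbf Ee^{z\tilde X}$ is a finite exponential sum, and an extreme term dominates when $|\operatorname{Re}z|$ is large. So its zeros lie in a vertical strip. There are infinitely many of them, since $H$ has order $1/2$. Writing $-\zeta_\nu=|\zeta_\nu|e^{i\theta_\nu}$ with $|\theta_\nu|\le\pi$, we conclude that $\theta_\nu\to0$.

For each modulus $r$ that occurs, let $S_r(x)=\sum_{|\zeta_\nu|=r}e^{-ix\theta_\nu}$. By (5),
$$|\kappa_{2j}|=(2j-1)!\,\Big|\sum_rr^{-j}S_r(j)\Big|.$$
Given $\alpha>0$, choose a modulus $r_*$ whose zeros all have $|\theta_\nu|\le\alpha$.

Let $\mathcal G$ be the closure of the points $(e^{-ij\theta_\nu})_{|\zeta_\nu|\le r_*}$, $j\in\mathbb Z$, in a finite-dimensional torus. This compact group has finitely many components, say $q$, and they correspond to the residues of $j$ modulo $q$. Each $S_r$ with $r\le r_*$ extends to a real-analytic function on $\mathcal G$. On each component it vanishes either identically or on a Haar-null set. We discard two closed subsets of $\mathcal G$.

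* Discard the components on which $S_{r_*}$ vanishes identically, say $q'$ of them. By Jensen's bound, the entire function $S_{r_*}(x)$ has at most $e\alpha R$ zeros in $|x|\le R$. Letting $R\to\infty$ gives $q'/q\le e\alpha/2$.
* Discard the points where some $S_r$, $r\le r_*$, that is not identically zero on that component has modulus at most $b$. For small $b>0$, these have measure at most $\alpha/2$.

The discarded set has measure less than $2\alpha$. The orbit equidistributes in $\mathcal G$, uniformly in its starting point. So at most a $2\alpha$ fraction of any sufficiently long block of integers is discarded.

For any remaining $j$, let $r$ be the least modulus with $S_r(j)\ne0$. Then $r\le r_*$ and $|S_r(j)|>b$. The larger moduli contribute $o(r^{-j})$, uniformly over the finitely many possible $r$. Hence $|\kappa_{2j}|\ge1$ once $j$ is large, and $X$ is $(1-2\alpha)$-rich. ∎

*Proof of Theorem 1.* A sub-Gaussian $X$ has $\mu_{2j}\le(O(j))^j$. By Theorem 16, it is $(1/L)$-rich with parameter a large multiple of $L$. So Theorem 11 allows any $\gamma>1-2/(L+2)$. In the bounded case $B\ge1$, so $L+2\le48B^2$, which gives part 1. Part 2 follows from Theorems 11 and 17. ∎

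## 7 A sharper tester for uniform distributions: Proof of Theorem 3

Here $|\varphi_X(t)|$ is $|\cos t|$ or $|\sin(\sqrt3t)/(\sqrt3t)|$. In both cases
$$|\varphi_X(t)|^2=\prod_{l\ge1}(1-t^2/t_l^2)^2,$$
with $t_l=(l-\frac12)\pi$ or $t_l=l\pi/\sqrt3$ respectively. In both cases we also have
$$\sum_lt_l^{-2}=\tfrac12,\qquad t_1^2\le\pi^2/3,\qquad\sum_{l\ge2}(t_1/t_l)^2<\tfrac23 .$$
Let $U$ list each number $w_i/t_l$ twice, and define $V$ from $v$ in the same way. Then $\|U\|,\|V\|\le1$, $P_w=F_U$ and $P_v=F_V$.

Let $R$ be a large constant times $K^{1/6}$, and let $d=\lceil100eR^2\rceil$. Run the algorithm with $T=R$ and $\delta=100^{-d}/6$. By Claim 8 it uses $\exp(O(R^2))=\exp(O(K^{1/3}))$ samples, and $|F_U-F_V|\le100^{-d}$ on $[-R,R]$.

The coefficient of $z^{2j}$ in $F_U-F_V$ is at most $1/j!$ in magnitude. So truncating at degree $2d$ changes this function by at most $(eR^2/d)^d\le100^{-d}$ on $|z|\le R$. Applying Bernstein's bound to the truncation gives
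$$|F_U-F_V|\le3\,(9/100)^d\le e^{-7R^2}\qquad(|z|\le R).$$
Lemma 14, with $Q=0$, now says that
$$\Big|2\sum_l(G_w-G_v)(\xi/t_l)\Big|\le6\xi^2e^{-2R^2}\qquad(|\xi|\le R^3).$$

Let $S$ be the supremum of $|G_w(\xi)-G_v(\xi)|/\xi^2$ over $0<|\xi|\le R^3/t_1$. It is at most $1/2$. Isolating the term $l=1$ gives $S\le10e^{-2R^2}+\frac23S$, so $S\le30e^{-2R^2}$.

Put $\Xi=R^3/2\le R^3/t_1$. For large $R$ we have $S\le\Xi^{-3}$. By (3), $|\Gamma_s|=O(\Xi^{-2})$ for all $s\in(0,2]$. Apply Lemma 15 to whichever of $w,v$ has the larger tail, unless that tail is already below $4\sqrt k/\Xi$. Either way,
$$|\operatorname{tail}_k(w)-\operatorname{tail}_k(v)|=O(\sqrt k/\Xi).$$
Letting $\xi\to0$ in the definition of $S$ gives $|\|w\|^2-\|v\|^2|\le2S$. Our choice of $R$ therefore yields (1). ∎

## 8 Proof of Theorem 4: the exponent is at least one third

Call a vector *paired* if its nonzero coordinates come in pairs $b,-b$. We use two lemmas, whose proofs are in Sections 8.1 and 8.2.

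**Lemma 18.** *Let $X,\eta$ be as in Theorem 4, and let $d$ be large. Let $w,w'$ be paired unit vectors whose squared coordinates are at most $1/d$, and suppose $|\kappa_{2j}\Delta_j|\le e^{-d}$ for $j\le d$. Pad both with zeros to length $n$. For large $n$, distinguishing the permutations of $w$ from those of $w'$ with probability $9/10$ requires $e^{\Omega(d)}$ samples.*

**Lemma 19 (Exact rounding).** *Let $0<a_0<\dots<a_{2d}\le2$, and let $\omega_0,\dots,\omega_{2d}$ be real. There are integers $b_i$ with $|b_i-\omega_i|<1$, and at most $d$ pairs $\alpha_l,\beta_l\in[0,2]$, such that*
$$\mathcal E(f):=\sum_i(b_i-\omega_i)f(a_i)+\sum_l\big(f(\beta_l)-f(\alpha_l)\big)$$
*vanishes for every polynomial $f$ of degree at most $d$ with $f(0)=0$. Moreover, $|\mathcal E(f)|\le f(2)$ for every increasing, absolutely continuous $f$ with $f(0)=0$.*

**The construction.** Fix $a_0\in(0,1]$ and a positive integer $r$. For $0\le i\le2d$, let $\theta_i=\pi i/(2d)$ and $a_i=a_0+\sin^2(\theta_i/2)$. Let $c_0=c_{2d}=1$ and $c_i=2$ otherwise. Define
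$$W(\theta)=\Big(\frac{\sin(d\theta/2)}{d\sin(\theta/2)}\Big)^2,\qquad\omega_i=(-1)^ic_i\,W(\theta_i)\,\frac{ra_0}{a_i},$$
so that $\omega_0=r$.

Every cosine polynomial $p$ of degree less than $2d$ satisfies $\sum_i(-1)^ic_ip(\theta_i)=0$. The Fejér kernel $W$ has degree $d-1$. Hence $\sum_i\omega_if(a_i)=0$ for every polynomial $f$ of degree at most $d$ with $f(0)=0$.

For $i\ge1$ we have $\sin(\theta_i/2)\ge i/(2d)$. So $a_i\ge i^2/(4d^2)$ and $W(\theta_i)\le4/i^2$, which gives
$$|\omega_i|a_i\le\frac{8ra_0}{i^2}\quad(i\ge1),\qquad\sum_{i\ge1}|\omega_i|\le35\,ra_0d^2.\tag{6}$$

Apply Lemma 19, noting that $b_0=r$, and form two multisets in $[0,2]$:

* $\mathcal A^+$ contains $b_i$ copies of $a_i$ whenever $b_i>0$, all the $\beta_l$, and $d$ copies of $1$.
* $\mathcal A^-$ contains $|b_i|$ copies of $a_i$ whenever $b_i<0$, all the $\alpha_l$, and $d$ copies of $1$.

These multisets have the same first $d$ power sums.

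*Proof of Theorem 4.* Put
$$\mu=48\epsilon^2\le1,\qquad d=\lfloor K^{1/3}/20\rfloor,\qquad r=4k,\qquad a_0=\mu d/r.$$
Since $\epsilon\ge1/k$, we have $d\le k/20$, so $a_0\le1$. By (6), the common sum $\Sigma$ of the two multisets satisfies
$$d\le\Sigma\le15\mu d+2(2d+1)+2d+d\le24d .$$

Replace each element $a$ by two coordinates $\pm\sqrt{a/(2\Sigma)}$. Let $w$ come from $\mathcal A^-$ and $w'$ from $\mathcal A^+$. These are paired unit vectors with squared coordinates at most $1/d$, and $\Delta_1=\dots=\Delta_d=0$.

By (6), $w$ has at most $2(35\mu d^3+4d)\le k$ nonzero coordinates. On the other hand, $w'$ has at least $8k$ coordinates whose square is $a_0/(2\Sigma)\ge\mu/(192k)$. So $\operatorname{dist}_k(w')^2\ge7\mu/192\ge\epsilon^2$. Lemma 18 completes the proof. ∎

### 8.1 Proof of Lemma 18

We first compare the labels alone. The cumulant generating function of $X$ is analytic near zero, so $|\kappa_{2j}|/(2j)!\le A^j$ for some $A$. Because $w$ is paired, for $t^2\le d/(2A)$ we have $\mathbf Ee^{itw\cdot x}\in(0,1]$ and
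$$\log\mathbf Ee^{itw\cdot x}=\sum_{j\ge1}\frac{(-1)^j\kappa_{2j}t^{2j}}{(2j)!}\sum_iw_i^{2j}.$$
The same holds for $w'$. Since $|\Delta_j|\le d^{1-j}$, the two logarithms differ by at most $e^{-d}\cosh t+d\,2^{-d}=e^{-\Omega(d)}$. Hence so do the two characteristic functions.

For $t^2>d/(2A)$, the noise contributes the factor $e^{-\sigma^2t^2/2}$. By Plancherel's theorem, the two label densities $p,p'$ therefore satisfy $\|p-p'\|_2=e^{-\Omega(d)}$. Both have mean zero and variance $1+\sigma^2$, so for every $R>0$,
$$\|p-p'\|_1\le\sqrt{2R}\,\|p-p'\|_2+2(1+\sigma^2)/R^2 .$$
Optimizing $R$ gives $\|p-p'\|_1=e^{-\Omega(d)}$. So $m$ labels from $w$ and $m$ labels from $w'$ are within total variation distance $me^{-\Omega(d)}$.

We now hide the support in a random block, as in [CDS20, BDNSW25]. Place $w$ in a uniformly random one of $N$ disjoint blocks of coordinates. Let $\mathcal Q$ be the law of $m$ samples in which the labels have density $p$ and are independent of the examples. The true law of the sample has density $\frac1N\sum_{b\le N}\Lambda_b$ with respect to $\mathcal Q$, where
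$$\Lambda_b=\prod_{l\le m}\frac{p_\eta\big(y^{(l)}-w\cdot x^{(l)}_{\text{block }b}\big)}{p(y^{(l)})}$$
and $p_\eta$ is the noise density.

Under $\mathcal Q$, conditionally on the labels, the $\Lambda_b$ are i.i.d. with mean one. By the $L^1$ law of large numbers and dominated convergence, the true law tends to $\mathcal Q$ in total variation as $N\to\infty$. The same argument applies to $w'$.

For large $n$, the two full samples are therefore within distance $me^{-\Omega(d)}+1/10$. Success probability $9/10$ requires distance at least $4/5$, so $m=e^{\Omega(d)}$. ∎

### 8.2 Proof of Lemma 19

Let $S_i=\sum_{l\ge i}\omega_l$, with $S_{2d+1}=0$, and set $b_i=\lfloor S_i\rfloor-\lfloor S_{i+1}\rfloor$. Then $|b_i-\omega_i|<1$. Let $h$ equal the fractional part of $S_i$ on $(a_{i-1},a_i]$, where $a_{-1}=0$, and let $h=0$ elsewhere. Summation by parts gives
$$\sum_i(\omega_i-b_i)f(a_i)=\int_0^2f'h\qquad\text{whenever }f(0)=0.$$
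If $h\equiv0$, no pairs are needed.

Otherwise we replace $h$ by an indicator function with the same moments, as in Markov's classical moment problem [KN77]. Over polynomials $p$ of degree less than $d$, minimize the convex function
$$\int_0^2\big[(x^d+p)_+-(x^d+p)\,h\big]\,dx .$$
It is at least $\int\min(h,1-h)\,|x^d+p|$, and $0<h<1$ on some interval, so a minimizer exists. It is differentiable, because $x^d+p$ has finitely many zeros.

At a minimizer, the set $E=\{x\in[0,2]:x^d+p(x)>0\}$ satisfies $\int q\,(\mathbf 1_E-h)=0$ for every polynomial $q$ of degree less than $d$. This set is a union of at most $d$ intervals. Let $\alpha_l\le\beta_l$ be their endpoints. Then $\mathcal E(f)=\int_0^2f'(\mathbf 1_E-h)$, and both claims follow. ∎

## 9 Proof of Theorem 5: the exponent can approach one

Let $X$ have the Gram–Charlier density
$$(2\pi)^{-1/2}e^{-x^2/2}\big(1+c\,\mathrm{He}_{2L}(x)\big),$$
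where $\mathrm{He}_{2L}$ is the monic Hermite polynomial and $c>0$ is small enough to make the density nonnegative. Then $\mathbf Ee^{zX}=e^{z^2/2}(1+cz^{2L})$, so $X$ is sub-Gaussian with variance one.

For $j\ge2$, the cumulant $\kappa_{2j}$ vanishes unless $L$ divides $j$, in which case $|\kappa_{2j}|=(2j)!\,c^{j/L}L/j$. Thus $X$ is $(1/L)$-rich, and Theorem 11 gives the upper bound.

For the lower bound, use the construction of Section 8 with
$$d=\lfloor k^{L/(L+2)}\rfloor,\qquad r=\lfloor k/8\rfloor,\qquad a_0=1/(4000d^2).$$
Let $f(a)=a^{1/L}$, so that $rf(a_0)=\Theta_L(d)$. For $i\ge1$ we have $a_0/a_i\le1/1000$. Since $1-1/L\ge1/2$, (6) gives
$$\sum_{i\ge1}|\omega_i|f(a_i)\le rf(a_0)\sum_{i\ge1}\frac8{i^2}\Big(\frac{a_0}{a_i}\Big)^{1-1/L}\le\frac{rf(a_0)}2 .$$
Let $\Sigma^\pm=\sum_{a\in\mathcal A^\pm}f(a)$. Then $d\le\Sigma^+=O_L(d)$, and by Lemma 19,
$$\Sigma^+-\Sigma^-\ge rf(a_0)/2-2=\Omega_L(d).$$

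Replace each element $a$ by two coordinates $\pm\sqrt{f(a)/(2\Sigma^+)}$. The multiset $\mathcal A^+$ gives a unit vector $w$. By (6), it has at most $2(1.01r+4d)\le k$ nonzero coordinates when $k$ is large.

The multiset $\mathcal A^-$ gives a vector of squared norm $1-\Omega_L(1)$. Complete it to a paired unit vector $w'$ by appending many coordinates of equal, tiny magnitude. If these are small enough, then $\operatorname{dist}_k(w')\ge\epsilon$ for a constant $\epsilon=\epsilon(L)>0$.

All squared coordinates of $w$ and $w'$ are at most $1/d$, and $\Delta_1=0$. For $j\le d$ divisible by $L$, the matching power sums of $\mathcal A^\pm$ show that only the appended coordinates contribute to $\Delta_j$. Their contribution can be made arbitrarily small. For all other $j\ge2$, $\kappa_{2j}=0$. Lemma 18 now gives the lower bound $\exp(\Omega(k^{L/(L+2)}))$. ∎
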